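\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}{\overrightarrow{\eta}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the second-order Boltzmann-Gibbs principle\\
for polynomial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the second-order Boltzmann-Gibbs principle of
Gon\c{c}alves, Jara and Simon, under their hypotheses and with their error
bound. We expand the square of the block average, and join each off-diagonal
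product to the nearest-neighbour product by a path of exchanges. The translates
of such a path have no step in common, so one application of Bessel's
inequality controls all of them. The proof needs no block estimates, no
multiscale analysis and no correction term. It gives explicit constants, and it
extends to products of any higher degree.
\end{abstract}

\section{Introduction}

The Boltzmann-Gibbs principle of Brox and Rost \cite{BR} allows one to replace
a local function of a conservative system, inside a space-time average, by a
linear function of the density. Its second-order version, due to Gon\c{c}alves
and Jara \cite{GJ}, identifies the next term, which is quadratic in the density,
and bounds the error. This is the estimate that produces the nonlinear term when
the stochastic Burgers equation is derived from a particle system.

The proofs in \cite{GJ,GJSe} combine a spectral gap inequality with the
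multiscale analysis of \cite{G}. Gon\c{c}alves, Jara and Simon \cite{GJS}, see
also \cite{FGS}, showed that no spectral gap is needed in order to replace the
centered product $\bar\eta(x)\bar\eta(x+1)$ by the square of the block average
$\av^L(x)$. They split the difference into six terms, which they treat with a
one-block estimate, an iterated doubling of the box, a separate estimate for
the square, and a static bound.

The shortest argument we know of is that of Jara and Moreno Flores
\cite[Section 4]{JM1}, written for interacting diffusions; see also \cite{JM2}.
They use orthogonality to lower the cost of the one-block estimate from $L^2$
to $L$. This makes the doubling unnecessary, and it remains to treat the two
terms of
\[
\bar\eta(x)\big(\bar\eta(x+1)-\av^L(x)\big)
+\av^L(x)\big(\bar\eta(x)-\av^L(x)\big).
\]
Each term has its own variational estimate. In the second one the two factors
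overlap, so the integration by parts creates a correction term. For the
exchange dynamics of \cite{GJS} this correction is the random quantity
$(\eta(x)-\eta(x+1))^2/(2L)$, and a third estimate is needed to remove it.

Here we expand the square before estimating anything. The diagonal terms are
already small in $\LL^2$. Every other term is a product of variables at two
distinct sites, and it can be reached from $\bar\eta(x)\bar\eta(x+1)$ by moving
first the right factor and then the left one. The two factors never meet, so no
correction term appears. In place of the block estimates there is a single
inequality between two monomials, Proposition \ref{prop:path}, which follows
from a telescopic sum and the inequalities of Cauchy-Schwarz and Bessel.

The ingredients are known. The gain of a factor $L$ by orthogonality is the
mechanism of the one-block estimate of \cite{JM1}, which we use in dual form.
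Expansions in orthogonal monomials are a usual tool for time integrals of
exclusion processes, see \cite{LQSY} and, for quadratic fluctuations, \cite{A}.
Bounding a difference by a Dirichlet form along paths with little overlap is
the method of canonical paths \cite{DS}. Our contribution is to apply them to
the expanded square, where the paths do not overlap at all. Like the proofs of
\cite{GJS,JM1}, ours uses the Kipnis-Varadhan inequality; we include a proof of
the version that we need.

The paper is organized as follows. Section \ref{sec:framework} contains the
assumptions and the statements. The main theorem is proved in Section
\ref{sec:proof}. Section \ref{sec:higher}, which is not needed for the main
theorem, deals with higher degrees.

\section{Framework and statement of the results}\label{sec:framework}

\subsection{The microscopic dynamics}

We work in the setting of \cite{GJS}. Let $\Omega=\mathcal X^{\Z}$ with
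$\mathcal X\subset\R$, and fix $a>0$. For $n\in\N$, let
$\{\eta_{tn^a}\,;\,t\ge0\}$ be a Markov process on $\Omega$ with generator
$n^a\cL_n$.

\begin{ass}[Invariant measure]\label{ass:measure}
The process has an invariant probability measure $\nu_\rho$ under which the
variables $\eta(x)$, $x\in\Z$, are independent and identically distributed,
with mean $\rho$ and finite fourth moment.
\end{ass}

We write $\E^n_\rho$ for the expectation of the process started from
$\nu_\rho$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner
product and the norm of $\LL^2(\nu_\rho)$. Set
\[
\bar\eta(x)=\eta(x)-\rho,\qquad
m_k=\int_\Omega\bar\eta(0)^k\,\nu_\rho(d\eta),\qquad \chi=m_2 .
\]
As usual, $\cL_n$ is regarded as the generator of a strongly continuous
semigroup on $\LL^2(\nu_\rho)$, specified on a core $\mathcal C$ of local
functions. Its Dirichlet form is $D_n(f)=-\langle f,\cL_nf\rangle$. Let
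$\eta^{z,z+1}$ be the configuration $\eta$ with the values at $z$ and $z+1$
exchanged, and let
\[
\nabla_zf(\eta)=f(\eta^{z,z+1})-f(\eta).
\]
The exchange is an involution that preserves $\nu_\rho$, so $\nabla_z$ is a
bounded symmetric operator on $\LL^2(\nu_\rho)$.

\begin{ass}[Dirichlet form]\label{ass:form}
There is $\delta>0$ such that, for all $n\in\N$ and $f\in\mathcal C$,
\[
D_n(f)\ge\delta\sum_{z\in\Z}\|\nabla_zf\|_2^2 .
\]
\end{ass}

\begin{remark}
In \cite{GJS} it is assumed that
$D_n(f)=\sum_z\int\zeta^n_{z,z+1}(\nabla_zf)^2\,d\nu_\rho$ with translation
covariant rates $\zeta^n_{z,z+1}\in[\delta,\delta^{-1}]$. This implies
Assumption \ref{ass:form}. The assumption made there on the current is used
only in the applications, and we do not need it.
\end{remark}

\subsection{The second-order Boltzmann-Gibbs principle}

For $L\in\N$ and $v\in\ell^2(\Z)$ define
\[
\av^L(x)=\frac1L\sum_{i=1}^L\bar\eta(x+i),\qquad
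|v|^2=\sum_{x\in\Z}v(x)^2,\qquad \|v\|_{2,n}^2=\frac{|v|^2}{n}.
\]
The following is \cite[Theorem 1]{GJS}, with explicit constants.

\begin{theorem}[Second-order Boltzmann-Gibbs principle]\label{thm:BG}
Under Assumptions \ref{ass:measure} and \ref{ass:form}, for all $n,L\in\N$,
$t>0$ and $v\in\ell^2(\Z)$,
\begin{multline*}
\E^n_\rho\Big[\Big(\int_0^t\sum_{x\in\Z}v(x)
\Big\{\bar\eta_{sn^a}(x)\bar\eta_{sn^a}(x+1)-\big(\av^L_{sn^a}(x)\big)^2
+\frac{\chi}{L}\Big\}\,ds\Big)^2\Big]\\
\le t\,\Big\{\frac{8\chi^2}{\delta}\,\frac{L}{n^{a-1}}
+2m_4\,\frac{tn}{L^2}\Big\}\,\|v\|_{2,n}^2 .
\end{multline*}
\end{theorem}

The same method applies to products of three or more variables.

\begin{theorem}[Higher degrees]\label{thm:higher}
Let $A\subset\Z$ have $d\ge3$ elements. Suppose that Assumptions
\ref{ass:measure} and \ref{ass:form} hold and that $m_{2d}<\infty$, and put
$c_{d,L}=\int(\av^L(0))^d\,d\nu_\rho$. There is a constant
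$C=C(d,\delta,m_{2d})$ such that, for all $n,L\in\N$, $t>0$ and
$v\in\ell^2(\Z)$,
\begin{multline*}
\E^n_\rho\Big[\Big(\int_0^t\sum_{x\in\Z}v(x)
\Big\{\prod_{y\in A}\bar\eta_{sn^a}(x+y)-\big(\av^L_{sn^a}(x)\big)^d
+c_{d,L}\Big\}\,ds\Big)^2\Big]\\
\le Ct\,\Big\{\frac{L}{n^{a-1}}+\frac{tn}{L^2}\Big\}\,\|v\|_{2,n}^2 .
\end{multline*}
\end{theorem}

Since $c_{3,L}=m_3/L^2$, the choice $A=\{-1,0,1\}$ gives the degree three
theorem of \cite[Section 5]{GJS}. For the applications of these estimates to
equilibrium fluctuations we refer to \cite[Sections 2.3 and 3]{GJS}.

\section{Proof of the second-order Boltzmann-Gibbs principle}\label{sec:proof}

From now on we write $\xi_x=\bar\eta(x)$. Fix $v\in\ell^2(\Z)$ and set
\[
Q_{i,j}=\sum_{x\in\Z}v(x)\,\xi_{x+i}\,\xi_{x+j}\quad(i<j),\qquad\qquad
Q_{i,i}=\sum_{x\in\Z}v(x)\,(\xi_{x+i}^2-\chi).
\]
By independence, the functions $\xi_y\xi_z$ ($y<z$) and $\xi_y^2-\chi$
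($y\in\Z$) together form an orthogonal family, with squared norms $\chi^2$ and
$m_4-\chi^2$ respectively. Hence the series converge in $\LL^2(\nu_\rho)$, and
\begin{equation}\label{eq:diag}
\|Q_{0,1}-Q_{i,i}\|_2^2=m_4\,|v|^2 .
\end{equation}

\subsection{Auxiliary estimates}

We first recall two standard bounds for stationary Markov processes. For
$V\in\LL^2(\nu_\rho)$, the Cauchy-Schwarz inequality and stationarity give
\begin{equation}\label{eq:static}
\E^n_\rho\Big[\Big(\int_0^tV(\eta_{sn^a})\,ds\Big)^2\Big]\le t^2\,\|V\|_2^2 .
\end{equation}
The second bound is a form of the Kipnis-Varadhan inequality, see \cite{KV} and
\cite[Lemma 2.4]{KLO}.

\begin{lemma}\label{lem:KV}
Let $V\in\LL^2(\nu_\rho)$ and $K\ge0$ satisfy
$\langle V,f\rangle^2\le K D_n(f)$ for all $f\in\mathcal C$. Then
\[
\E^n_\rho\Big[\Big(\int_0^tV(\eta_{sn^a})\,ds\Big)^2\Big]\le\frac{2tK}{n^a}.
\]
\end{lemma}

\begin{proof}
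Since $\mathcal C$ is a core, the hypothesis extends to the domain of $\cL_n$.
Let $P_r$ be the semigroup generated by $n^a\cL_n$, and let
$u_s=\int_0^sP_rV\,dr$. By stationarity and the Markov property, the
expectation equals $2J$, where $J=\int_0^t\langle V,u_s\rangle\,ds$. The
function $u_s$ lies in the domain, and $\partial_su_s=V+n^a\cL_nu_s$. Taking
the inner product with $u_s$ and integrating, we get
$J=\frac12\|u_t\|_2^2+n^a\int_0^tD_n(u_s)\,ds$. Therefore
\[
J^2\le t\int_0^t\langle V,u_s\rangle^2\,ds
\le tK\int_0^tD_n(u_s)\,ds\le\frac{tK}{n^a}\,J . \qedhere
\]
\end{proof}

The next estimate is the only step of the proof in which the exchanges are
used.

\begin{proposition}[Moving a pair]\label{prop:path}
For all integers $0\le i<j$ and all $f\in\mathcal C$,
\[
\langle Q_{i,j}-Q_{0,1},f\rangle^2\le(i+j-1)\,\frac{\chi^2}{\delta}\,
|v|^2\,D_n(f).
\]
\end{proposition}

\begin{proof}
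In the product $\xi_0\xi_1$, move the right factor from $1$ to $j$, and then
the left factor from $0$ to $i$. Record each step as $(y,z)$, where $y$ is the
site of the factor at rest and the other factor goes from $z$ to $z+1$. This
gives the $i+j-1$ steps
\[
\Gamma=\{(0,z)\,;\,1\le z<j\}\cup\{(j,z)\,;\,0\le z<i\}.
\]
At each step $y\notin\{z,z+1\}$, so that
\[
\xi_i\xi_j-\xi_0\xi_1=\sum_{(y,z)\in\Gamma}\xi_y(\xi_{z+1}-\xi_z)
=\sum_{(y,z)\in\Gamma}\nabla_z(\xi_y\xi_z).
\]
Translating by $x$ and using the symmetry of $\nabla_{x+z}$, we obtain
\[
\langle Q_{i,j}-Q_{0,1},f\rangle=\sum_{x\in\Z}\,\sum_{(y,z)\in\Gamma}
v(x)\,\langle\xi_{x+y}\,\xi_{x+z},\nabla_{x+z}f\rangle .
\]
The differences $z-y$, for $(y,z)\in\Gamma$, are all distinct: they are
$1,\dots,j-1$ in the first part of $\Gamma$, and the negative numbers
$-j,\dots,i-1-j$ in the second. So no ordered pair $(x+y,x+z)$ occurs twice in
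the double sum, and the Cauchy-Schwarz inequality yields
\[
\langle Q_{i,j}-Q_{0,1},f\rangle^2\le(i+j-1)\,|v|^2
\sum_{z\in\Z}\,\sum_{y\ne z}\langle\xi_y\xi_z,\nabla_zf\rangle^2 .
\]
By Bessel's inequality the sum over $y$ is at most $\chi^2\|\nabla_zf\|_2^2$.
Assumption \ref{ass:form} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BG}}

Expanding the square into its $L^2$ terms, we write the integrand as $V+W$,
where
\[
V=\frac{2}{L^2}\sum_{1\le i<j\le L}(Q_{0,1}-Q_{i,j}),\qquad
W=\frac{1}{L^2}\sum_{i=1}^L(Q_{0,1}-Q_{i,i}).
\]
The weights in $V$ add up to less than one, and $i+j-1\le2L$. Proposition
\ref{prop:path} and \eqref{eq:diag} therefore give, by the triangle inequality,
\[
\langle V,f\rangle^2\le\frac{2L\chi^2}{\delta}\,|v|^2\,D_n(f)
\quad(f\in\mathcal C),\qquad\qquad
\|W\|_2^2\le\frac{m_4}{L^2}\,|v|^2 .
\]
Apply Lemma \ref{lem:KV} to $V$ and \eqref{eq:static} to $W$. Since
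$(p+q)^2\le2p^2+2q^2$, the expectation in the theorem is at most
\[
\Big\{\frac{8\chi^2}{\delta}\,\frac{tL}{n^a}+2m_4\,\frac{t^2}{L^2}\Big\}\,|v|^2 .
\]
As $|v|^2=n\|v\|_{2,n}^2$, this is the stated bound. \qed

\section{Proof for polynomial functions of higher degree}\label{sec:higher}

We now prove Theorem \ref{thm:higher}. For a set $B\subset\Z$ with $d$
elements, put $\xi_B=\prod_{y\in B}\xi_y$ and $Q_B=\sum_xv(x)\,\xi_{x+B}$. The
functions $\xi_B$ are orthogonal, with squared norm $\chi^d\le m_{2d}$. Let
$A_{i,j}$ be obtained from $A$ by moving its smallest point $i$ sites to the
left and its largest point $j$ sites to the right. The integrand is $V+W-R$,
where
\[
V=\frac1{L^2}\sum_{i,j=1}^L(Q_A-Q_{A_{i,j}}),\qquad
W=\frac1{L^2}\sum_{i,j=1}^LQ_{A_{i,j}},\qquad
R=\sum_{x\in\Z}v(x)\,g_x,
\]
and $g_x=(\av^L(x))^d-c_{d,L}$.

For $V$ we argue as in Proposition \ref{prop:path}. Join $B_0=A$ to
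$B_{i+j}=A_{i,j}$ by sets $B_k$, where $B_{k+1}$ is obtained by moving an
extreme point of $B_k$ outwards across a bond $\{z_k,z_k+1\}$. Then
$\xi_{B_{k+1}}-\xi_{B_k}=\nabla_{z_k}\xi_{B_k}$. The diameter increases at each
step, so the sets $x+B_k$ are distinct for distinct $(x,k)$. By the
inequalities of Cauchy-Schwarz and Bessel, for $f\in\mathcal C$,
\begin{align*}
\langle Q_{A_{i,j}}-Q_A,f\rangle^2
&=\Big(\sum_{x\in\Z}\sum_{k=0}^{i+j-1}v(x)\,
\langle\xi_{x+B_k},\nabla_{x+z_k}f\rangle\Big)^2\\
&\le(i+j)\,|v|^2\sum_{z\in\Z}\sum_{|B|=d}\langle\xi_B,\nabla_zf\rangle^2
\le\frac{2L\chi^d}{\delta}\,|v|^2\,D_n(f).
\end{align*}
By averaging, the same bound holds for $\langle V,f\rangle^2$.

For $W$, note that the second smallest point of $A$ is not moved, because
$d\ge3$. Thus the set $x+A_{i,j}$ determines $x$, and then $i$ and $j$. By
orthogonality, $\|W\|_2^2=\chi^d\,|v|^2/L^2$.

For $R$, expand $(\xi_1+\dots+\xi_L)^{2d}$. A term has mean zero unless each of
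its indices is repeated, in which case there are at most $d$ distinct indices.
There are at most $d^{2d}L^d$ such terms, and by H\"older's inequality each has
mean at most $m_{2d}$. Hence $\|g_0\|_2^2\le d^{2d}m_{2d}L^{-d}$. The centered
variables $g_x$ and $g_y$ are independent when $|x-y|\ge L$. Using $d\ge3$ once
more, we get
\[
\|R\|_2^2\le\|g_0\|_2^2\sum_{|x-y|<L}|v(x)v(y)|
\le2L\,\|g_0\|_2^2\,|v|^2\le\frac{2d^{2d}m_{2d}}{L^2}\,|v|^2 .
\]
The theorem follows by applying Lemma \ref{lem:KV} to $V$ and
\eqref{eq:static} to $W-R$. \qed

\end{document}
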